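\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\title{Quadratic Sample Complexity of Noninteractive Simulation\\ by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem that noninteractive simulation from a fixed finite source has polynomial sample complexity. The proof also improves the bound. Any law on $[k]\times[m]$ that can be simulated with unlimited samples can be reproduced to total-variation error $\varepsilon$ with $O(km/\varepsilon^2)$ samples, where only the constant depends on the source. The two parties resample the inputs of a long protocol from a short list, and each party privately corrects its own marginal. Two elementary estimates for tensor powers control the bias and the variance of this construction. No regularity lemma, hypercontractive inequality, or Gaussian approximation is needed.
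\end{abstract}

\section{Introduction}
In noninteractive simulation, Alice holds $X_1,\dots,X_n$ and Bob holds $Y_1,\dots,Y_n$, where the pairs $(X_i,Y_i)$ are independent with a fixed finite law $P$. The parties may toss private coins but exchange no messages, and they want their outputs to have a given joint law on $[k]\times[m]$. Since $n$ is unrestricted, a basic problem is to bound the number of samples needed to imitate every such protocol to within $\varepsilon$.

Witsenhausen showed that maximal correlation tensorizes and therefore limits what can be simulated \cite{Wit75}. Kamath and Anantharam formulated the problem in its present form \cite{KA16}. Computable sample bounds were found by Ghazi, Kamath, and Sudan for binary outputs \cite{GKS16}, and by De, Mossel, and Neeman for all finite outputs \cite{DMN18}. Ghazi, Kamath, and Raghavendra obtained a bound exponential in a polynomial of the output sizes and $1/\varepsilon$ \cite{GKR18}. Wang recently proved the polynomial bound $C_P(km/\varepsilon)^{A_P}$, with a source-dependent exponent \cite{Wan26}. These sample bounds all pass through a regularity lemma and a transfer to Gaussian space.

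We prove the bound $C_Pkm/\varepsilon^2$ without leaving the original alphabets. The argument has three steps. First, the parties use a common random map $\pi:[n]\to[N]$ to stretch $N$ samples into $n$, and each privately alters some letters to restore the true marginal. Given the $N$ samples, they then hold $n$ independent draws from a law $Q$ that is close to $P$ and has exactly the marginals of $P$. Second, if the maximal correlation is below one, replacing $P$ by such a $Q$ has little effect on the output, however large $n$ is. Third, the output law has variance $O_P(1/N)$ as a function of $\pi$, so one fixed $\pi$ works and the common randomness can be dropped. Each step is one short lemma, proved here from first principles.

The plan of substituting random inputs, normalizing them, and bounding a mean and a variance comes from the Gaussian dimension reduction of \cite{GKR18}. The closest precedent is \cite[Lemma~7.1]{Wan26}, which carries out this plan for arbitrary bounded functions of Gaussians, using continuity in the correlation parameter and tensorization of maximal correlation. Our proof is a finite-alphabet counterpart of that lemma, and working directly with the source makes the other stages of \cite{Wan26} unnecessary. Resampling from an empirical law is Efron's bootstrap \cite{Efr79}. Random identification of coordinates appears in the work of Braverman, Khot, and Minzer \cite{BKM21}. Dong, Jiang, Qin, Yao, and Zhou use it on low-degree operators to avoid the invariance principle for two-qubit states with maximally mixed marginals \cite{DJQYZ26}. Our marginal correction is the standard maximal coupling, and our variance bound is a variant of Witsenhausen's tensorization.

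\section{Main results and notation}
Fix a law $P$ on a finite product $\cX\times\cY$, with marginals $\nu$ and $\mu$, and discard letters of marginal mass zero. Let $\Omega$ be the support of $P$, let $s=|\Omega|$, and let $\alpha>0$ be the smallest value taken by $\nu$ or $\mu$. For any law $Q$ with marginals $\nu$ and $\mu$, define the conditional expectation operator
\[
T_Q:L^2(\mu)\to L^2(\nu),\qquad (T_Q\psi)(x)=\frac1{\nu(x)}\sum_yQ(x,y)\psi(y).
\]
The maximal correlation $\rho\in[0,1]$ of $P$ is the norm of $T_P$ on mean-zero functions. We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $|\cdot|_1,|\cdot|_2$ for the unweighted entrywise $\ell^1$ and $\ell^2$ norms. Total-variation distance is half the $\ell^1$ distance. Constants $C_P$ depend on $P$ alone.

Let $\Delta_k$ be the simplex of laws on $[k]$. An $n$-sample protocol is a pair $f:\cX^n\to\Delta_k$, $g:\cY^n\to\Delta_m$, giving the conditional laws of the two outputs. When it is run on a source $Q$, its output law is the $k\times m$ matrix
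\[
\Lambda(Q)=\E_{Q^{\otimes n}}\bigl[f(X^n)g(Y^n)^\top\bigr].
\]
Following \cite{Wan26}, let $\cS_n=\cS_n(P;k,m)$ be the set of laws $\Lambda(P)$ of $n$-sample protocols, and let $\cS_\infty$ be the closure of $\bigcup_n\cS_n$. Each $\cS_n$ is compact, being a continuous image of a product of simplices. The sample complexity $N_P^{k,m}(\varepsilon)$ is the smallest $N$ for which every point of $\cS_\infty$ has total-variation distance at most $\varepsilon$ from $\cS_N$.

\subsection*{Arbitrary output alphabets}
Our main theorem covers every finite source.

\begin{theorem}\label{thm:main}
For all $k,m\ge2$ and $0<\varepsilon<1/2$, we have $N_P^{k,m}(\varepsilon)\le C_P\,km/\varepsilon^2$. More precisely, if $\rho<1$, then
\begin{equation}\label{eq:main}
N_P^{k,m}(\varepsilon)\le\left\lceil\frac{4s}{\alpha^2(1-\rho)^2}\cdot\frac{km}{\varepsilon^2}\right\rceil,
\end{equation}
and if $\rho=1$, then $N_P^{k,m}(\varepsilon)\le C_P\log(km/\varepsilon)$.
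\end{theorem}

This contains the whole of \cite[Theorem~2.5]{Wan26}, with $A_P=2$. Besides the sample bound, that theorem provides, for $0<\rho<1$, an approximating protocol of a special form. It reads a common head of at most $C_P(km/\varepsilon)^{A_P}$ samples and then a tail of $D\le C_P(km/\varepsilon)^4$ correlated Gaussian pairs, which costs at most $C_P(km/\varepsilon)^{29}$ additional samples. By Theorem~\ref{thm:main}, the head alone is enough. One may take $D=0$ and spend no additional samples.

We deduce \eqref{eq:main} from a Euclidean estimate in which the output sizes do not appear.

\begin{theorem}\label{thm:euclid}
Suppose $\rho<1$. For every $N\ge1$ and every $R\in\cS_\infty$, there is $R'\in\cS_N$ with
\begin{equation}\label{eq:euclid}
|R'-R|_2\le\frac4{\alpha(1-\rho)}\sqrt{\frac sN}.
\end{equation}
\end{theorem}

\subsection*{Binary outputs with prescribed marginals}
For $a,b\in[0,1]$, let $M_n(a,b)$ be the largest value of $R(1,1)$ among laws $R\in\cS_n(P;2,2)$ under which Alice outputs $1$ with probability $a$ and Bob outputs $1$ with probability $b$. Put $M_\infty=\sup_nM_n$.

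\begin{corollary}\label{cor:binary}
If $\rho<1$, then for all $N\ge1$ and $a,b\in[0,1]$,
\[
M_\infty(a,b)-M_N(a,b)\le\frac6{\alpha(1-\rho)}\sqrt{\frac sN}.
\]
\end{corollary}

The corresponding rate in \cite[Theorem~2.3]{Wan26} is $N^{-1/A}$ with a source-dependent $A>8$. It is derived there from a one-sided Gaussian comparison inequality, which we neither use nor reprove.

Sections~\ref{sec:bias} and~\ref{sec:variance} contain the three lemmas, and Section~\ref{sec:proof} combines them.

\section{Perturbing the source with fixed marginals}\label{sec:bias}
A long protocol can detect an arbitrarily small error in a marginal, for instance by taking a majority vote. Our first lemma lets each party remove such an error without knowing the other party's error. It holds for any law $P$ on a finite product.

\begin{lemma}\label{lem:repair}
To all laws $\hat\nu$ on $\cX$ and $\hat\mu$ on $\cY$ one can assign channels $K_{\hat\nu}$ on $\cX$ and $L_{\hat\mu}$ on $\cY$ with the following property. Let $(X,Y)$ have any law $\hat P$ with marginals $\hat\nu,\hat\mu$. Pass $X$ through $K_{\hat\nu}$ and, independently, $Y$ through $L_{\hat\mu}$. Then the law $Q$ of the resulting pair has marginals $\nu,\mu$, and
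\[
|Q-P|_1\le3|\hat P-P|_1.
\]
\end{lemma}
\begin{proof}
The channel $K_{\hat\nu}$ keeps the letter $x$ with probability $1$ if $\hat\nu(x)\le\nu(x)$, and with probability $\nu(x)/\hat\nu(x)$ otherwise. A letter that is not kept is replaced by a draw from the law proportional to $(\nu-\hat\nu)_+$. A replacement occurs with probability $\frac12|\hat\nu-\nu|_1$, which is the total mass of $(\nu-\hat\nu)_+$. The output law is therefore $\min(\nu,\hat\nu)+(\nu-\hat\nu)_+=\nu$. Define $L_{\hat\mu}$ likewise. The pair changes with probability at most $\frac12|\hat\nu-\nu|_1+\frac12|\hat\mu-\mu|_1\le|\hat P-P|_1$. Hence $|Q-\hat P|_1\le2|\hat P-P|_1$, and the triangle inequality gives the claim.
\end{proof}

Once the marginals are exact, errors in the joint law do not accumulate with the length of the protocol.

\begin{lemma}\label{lem:continuity}
Suppose $\rho<1$ and $Q$ has the same marginals as $P$. Then every protocol, of any length $n$, satisfies
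\[
|\Lambda(Q)-\Lambda(P)|_2\le\frac{|Q-P|_1}{\alpha(1-\rho)}.
\]
\end{lemma}
\begin{proof}
Put $\delta=|Q-P|_1/\alpha$. Unit vectors $\phi\in L^2(\nu)$ and $\psi\in L^2(\mu)$ are bounded pointwise by $\alpha^{-1/2}$, so
\[
\langle\phi,(T_Q-T_P)\psi\rangle=\sum_{x,y}\bigl(Q(x,y)-P(x,y)\bigr)\phi(x)\psi(y)\le\delta.
\]
Thus $\|T_Q-T_P\|\le\delta$. Both operators are contractions that fix constants and preserve means. With respect to the orthogonal splitting into constants and mean-zero functions, we can therefore write $T_Q=1\oplus A$ and $T_P=1\oplus B$, where $\|B\|=\rho$ and $\|A-B\|\le\delta$.

Let $D_n=T_Q^{\otimes n}-T_P^{\otimes n}$. Splitting the first tensor factor in this way gives
\[
D_{n+1}=D_n\oplus\bigl((A-B)\otimes T_Q^{\otimes n}+B\otimes D_n\bigr),
\qquad\text{so}\qquad
\|D_{n+1}\|\le\max\bigl\{\|D_n\|,\ \delta+\rho\|D_n\|\bigr\}.
\]
Since $D_0=0$, induction gives $\|D_n\|\le\delta/(1-\rho)$ for all $n$.

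The $(u,v)$ entry of $\Lambda(Q)-\Lambda(P)$ is $\langle f_u,D_ng_v\rangle$. Since $f$ and $g$ are simplex-valued, $\sum_u\|f_u\|^2\le1$ and $\sum_v\|g_v\|^2\le1$. The sum of the squared entries is thus at most $\|D_n\|^2$.
\end{proof}

\section{The variance of a random resampling}\label{sec:variance}
For $z\in\Omega^N$ and $\pi\in[N]^n$, write $z_\pi=(z_{\pi_1},\dots,z_{\pi_n})$. The next lemma will allow us to fix $\pi$. Its bound does not involve $n$.

\begin{lemma}\label{lem:variance}
Let $N\ge2$, let $Z\sim P^{\otimes N}$, and let $\pi$ be uniform on $[N]^n$ and independent of $Z$. For every $h:\Omega^N\times\Omega^n\to\R$,
\[
\Var_\pi\bigl(\E_Z\,h(Z,Z_\pi)\bigr)\le\frac sN\,\E\bigl[h(Z,Z_\pi)^2\bigr].
\]
\end{lemma}
\begin{proof}
Give $[N]$ the uniform measure. In $L^2([N])$, let $\Pi_0$ be the orthogonal projection onto the constants, and let $\Pi_z$ be the orthogonal projection onto the functions of the form $j\mapsto\phi(z_j)$. Then $\Pi_z-\Pi_0$ is also an orthogonal projection, and it annihilates constants. The rank $r(z)$ of $\Pi_z$ is the number of distinct entries of $z$, so $r(z)\le\min(s,N)$.

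The law of $Z$ is invariant under permutations of $[N]$. Hence the matrix $\E\Pi_Z-\Pi_0$ has equal diagonal entries and equal off-diagonal entries. As it annihilates constants, it is a multiple of $I-\Pi_0$. Comparing traces, we find
\begin{equation}\label{eq:one}
\E\Pi_Z-\Pi_0=\lambda(I-\Pi_0),\qquad
\lambda=\E\,\frac{r(Z)-1}{N-1}\le\E\,\frac{r(Z)}N\le\frac sN.
\end{equation}

Now pass to $L^2([N]^n)=L^2([N])^{\otimes n}$. Telescoping gives, in the positive semidefinite order,
\[
\Pi_z^{\otimes n}-\Pi_0^{\otimes n}
=\sum_{i=1}^n\Pi_0^{\otimes(i-1)}\otimes(\Pi_z-\Pi_0)\otimes\Pi_z^{\otimes(n-i)}
\preceq\sum_{i=1}^n\Pi_0^{\otimes(i-1)}\otimes(\Pi_z-\Pi_0)\otimes I^{\otimes(n-i)}.
\]
Each term on the right contains $\Pi_z$ only once. We may therefore average using \eqref{eq:one}, after which the sum telescopes again:
\begin{equation}\label{eq:tensor}
\E\bigl[\Pi_Z^{\otimes n}\bigr]-\Pi_0^{\otimes n}\preceq\lambda\bigl(I^{\otimes n}-\Pi_0^{\otimes n}\bigr).
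\end{equation}
In particular, every mean-zero $w\in L^2([N]^n)$ satisfies $\E\|\Pi_Z^{\otimes n}w\|^2=\E\langle w,\Pi_Z^{\otimes n}w\rangle\le\lambda\|w\|^2$.

Put $h_z(\pi)=h(z,z_\pi)$. This function depends on $\pi$ only through $z_\pi$, so $\Pi_z^{\otimes n}h_z=h_z$. Let $w$ be the function $\E_Zh_Z$ minus its mean. By Cauchy--Schwarz,
\[
\|w\|^2=\E\langle w,h_Z\rangle=\E\langle\Pi_Z^{\otimes n}w,h_Z\rangle
\le\sqrt\lambda\,\|w\|\,\bigl(\E\|h_Z\|^2\bigr)^{1/2}.
\]
Thus $\|w\|^2\le\lambda\,\E\|h_Z\|^2$, which is the assertion.
\end{proof}

\section{The resampled protocol and proof of the main theorem}\label{sec:proof}
We now construct the short protocol. Lemmas~\ref{lem:repair} and~\ref{lem:continuity} bound its bias, and Lemma~\ref{lem:variance} bounds its variance.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Any two laws are at $\ell^2$ distance at most $\sqrt2$, so we may assume $N\ge2$. The set of $R$ for which the conclusion holds is closed, because $\cS_N$ is compact. It therefore suffices to treat $R=\Lambda(P)$ for a protocol $(f,g)$ of some finite length $n\ge1$.

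Let $Z=((X_j,Y_j))_{j\le N}\sim P^{\otimes N}$. Write $\hat P$ for its empirical law and $\hat\nu,\hat\mu$ for the marginals of $\hat P$. Alice can compute $\hat\nu$ from her own samples, and Bob can compute $\hat\mu$ from his. For each fixed $\pi\in[N]^n$, consider the following $N$-sample protocol.
\begin{quote}
Alice passes the letters $X_{\pi_1},\dots,X_{\pi_n}$ through $K_{\hat\nu}$ and applies $f$ to the result. Bob passes $Y_{\pi_1},\dots,Y_{\pi_n}$ through $L_{\hat\mu}$ and applies $g$. Every use of a channel has fresh private coins, even when an index is repeated.
\end{quote}
Call its output law $R_\pi\in\cS_N$. Take $\pi$ uniform and independent of $Z$, and put $\bar R=\E_\pi R_\pi$.

\emph{Bias.} Given $Z$, the pairs $Z_{\pi_1},\dots,Z_{\pi_n}$ are independent with law $\hat P$. The corrected pairs are then independent with the law $Q=Q_Z$ of Lemma~\ref{lem:repair}. Hence $\bar R=\E_Z\Lambda(Q_Z)$. For $\omega\in\Omega$, the frequency $\hat P(\omega)$ has mean $P(\omega)$ and variance at most $P(\omega)/N$, so
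\[
\E|\hat P-P|_1\le\sum_{\omega\in\Omega}\sqrt{P(\omega)/N}\le\sqrt{s/N}.
\]
Lemmas~\ref{lem:continuity} and~\ref{lem:repair} now give
\begin{equation}\label{eq:bias}
|\bar R-R|_2\le\frac{\E|Q_Z-P|_1}{\alpha(1-\rho)}\le\frac3{\alpha(1-\rho)}\sqrt{\frac sN}.
\end{equation}

\emph{Variance.} The channels are determined by $Z$, and the letters fed into them are given by $Z_\pi$. So the conditional probability of the output $(u,v)$, given $Z$ and $\pi$, has the form $h_{uv}(Z,Z_\pi)$, and $R_\pi(u,v)=\E_Zh_{uv}(Z,Z_\pi)$. These conditional probabilities sum to one, so their squares sum to at most one. By Lemma~\ref{lem:variance},
\[
\E_\pi|R_\pi-\bar R|_2^2=\sum_{u,v}\Var_\pi R_\pi(u,v)\le\frac sN\,\E\sum_{u,v}h_{uv}(Z,Z_\pi)^2\le\frac sN.
\]
Fix a $\pi$ with $|R_\pi-\bar R|_2\le\sqrt{s/N}$. Since $\alpha(1-\rho)\le1$, adding \eqref{eq:bias} proves \eqref{eq:euclid} with $R'=R_\pi$.
\end{proof}

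\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\rho<1$. By Cauchy--Schwarz, the law $R'$ of Theorem~\ref{thm:euclid} satisfies
\[
\tfrac12|R'-R|_1\le\tfrac12\sqrt{km}\,|R'-R|_2\le\frac2{\alpha(1-\rho)}\sqrt{\frac{skm}N}.
\]
This is at most $\varepsilon$ when $N$ is the right side of \eqref{eq:main}.

For $\rho=1$ we use the standard common-variable argument, as in \cite{Wan26}. There are mean-zero unit vectors $\phi,\psi$ with $\E[\phi(X)\psi(Y)]=1$. Then $W=\phi(X)=\psi(Y)$ almost surely, and $W$ is not constant, so its largest atom has mass $p<1$. From $N$ samples both parties learn $(W_1,\dots,W_N)$, whose atoms have mass at most $p^N$. Partition $[0,1)$ into half-open intervals whose lengths are these masses. Partition it a second time into $km$ half-open cells whose lengths are the entries of the target law. The parties find the cell containing the left endpoint of the observed atom, and each outputs its own coordinate of that cell. Fewer than $km$ atoms meet more than one cell, so the total-variation error is at most $km\,p^N$. It suffices to take $N=\lceil\log(km/\varepsilon)/\log(1/p)\rceil$.
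\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Put $\kappa=\sqrt{s/N}/(\alpha(1-\rho))$, and let $R$ attain $M_n(a,b)$. Theorem~\ref{thm:euclid} gives $R'\in\cS_N$ with $|R'-R|_1\le2|R'-R|_2\le8\kappa$. Apply Lemma~\ref{lem:repair} to the two outputs, with $R$ and $R'$ in the roles of $P$ and $\hat P$. This is a local operation, so it produces $R''\in\cS_N$ with the marginals of $R$ and with $|R''-R|_1\le24\kappa$. The rows and columns of the $2\times2$ matrix $R''-R$ sum to zero, so its four entries have equal absolute value. Hence $M_N(a,b)\ge R''(1,1)\ge M_n(a,b)-6\kappa$. Now take the supremum over $n$.
\end{proof}

\subsection{An example with an explicit constant}
The biased source studied in \cite[Section~4.1]{Wan26} is
\[
P=\frac18\begin{pmatrix}4&1\\1&2\end{pmatrix},\qquad s=4,\qquad\alpha=\frac38,\qquad\rho=\frac7{15}.
\]
The bound obtained there for binary outputs is $C_\delta\,\varepsilon^{-170/9-\delta}$ for every $\delta>0$. Since $\alpha(1-\rho)=1/5$, inequality \eqref{eq:main} gives $N_P^{k,m}(\varepsilon)\le\lceil400\,km/\varepsilon^2\rceil$ for all output sizes. We do not know whether the exponent $2$ is optimal, either for this source or in general.

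\begin{thebibliography}{99}
\bibitem{BKM21} M.~Braverman, S.~Khot, and D.~Minzer. On rich 2-to-1 games. In \emph{Innovations in Theoretical Computer Science (ITCS)}, 2021.

\bibitem{DMN18} A.~De, E.~Mossel, and J.~Neeman. Non interactive simulation of correlated distributions is decidable. In \emph{ACM--SIAM Symposium on Discrete Algorithms (SODA)}, pages 2728--2746, 2018.

\bibitem{DJQYZ26} Y.~Dong, Z.~Jiang, M.~Qin, P.~Yao, and H.~Zhou. A dichotomy for $\mathsf{MIP}^*$ in the presence of unital noise. arXiv:2609.39318, 2026.

\bibitem{Efr79} B.~Efron. Bootstrap methods: another look at the jackknife. \emph{Annals of Statistics}, 7:1--26, 1979.

\bibitem{GKR18} B.~Ghazi, P.~Kamath, and P.~Raghavendra. Dimension reduction for polynomials over Gaussian space and applications. In \emph{Computational Complexity Conference (CCC)}, 2018. arXiv:1708.03808.

\bibitem{GKS16} B.~Ghazi, P.~Kamath, and M.~Sudan. Decidability of non-interactive simulation of joint distributions. In \emph{IEEE Symposium on Foundations of Computer Science (FOCS)}, pages 545--554, 2016.

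\bibitem{KA16} S.~Kamath and V.~Anantharam. On non-interactive simulation of joint distributions. \emph{IEEE Transactions on Information Theory}, 62:3419--3435, 2016.

\bibitem{Wan26} H.~Wang. Polynomial sample complexity of noninteractive simulation over finite alphabets. arXiv:2611.11974, 2026.

\bibitem{Wit75} H.~S. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM Journal on Applied Mathematics}, 28:100--113, 1975.
\end{thebibliography}
\end{document}
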